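# Injectivity and optimal $q$-completeness for complex extensions of semisimple symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G/H$ be a semisimple symmetric space of arbitrary rank, and let $\Omega\subset T(G/H)$ be the domain of the adapted complex structure. We give a necessary and sufficient condition for the polar map $\phi\colon\Omega\to G^{\mathbb C}/H^{\mathbb C}$ to be injective. When it holds, we prove that $\phi(\Omega)$ is $q$-complete and determine the least such $q$. For every $G/H$, we prove injectivity and find the least $q$ on a natural subdomain of $\Omega$, which equals $\Omega$ in rank one and in the Riemannian case.

## Introduction.

Let $G/H$ be a semisimple symmetric space, with symmetric algebra $\mathfrak g=\mathfrak h\oplus\mathfrak q$ and compatible Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Its tangent bundle is mapped into its complexification by the polar map
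$$\phi\colon G\times_H\mathfrak q\longrightarrow G^{\mathbb C}/H^{\mathbb C},\qquad [g,X]\mapsto g\exp(iX)H^{\mathbb C}.$$
This map is a local diffeomorphism on $\Omega=G\times_H\omega$, where
$$\omega=\{X\in\mathfrak q\mid |\lambda|<\pi/2\ \text{ for all real }\lambda\in\operatorname{spec}(\operatorname{ad}X)\},$$
and it induces there the adapted complex structure ([Ge], [Sz]). For $H=K$ the map is injective on $\Omega$. Its image $D=\phi(\Omega)$ is then the Akhiezer–Gindikin domain, which is Stein ([AG], [BHH]).

The pseudo-Riemannian case was taken up by Geatti [Ge]. In rank one she proved that $\phi$ is injective on $\Omega$ and that $D$ is an increasing union of $\sigma^-$-complete domains, where $\sigma^-=\dim\mathfrak q\cap\mathfrak k$ and $0$-complete means Stein. In higher rank she proved injectivity on the set where all eigenvalues of $\operatorname{ad}X$ satisfy $|\operatorname{Re}\lambda|<\pi/4$. The group case is studied in [Br] and [Fe]. Miebach [Mi] proved $q$-completeness of analogues of the open Ol'shanskii semigroup for the two-sided action of a pair of real forms.

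In this paper we treat all ranks, the group case included. We first show that $\phi$ is always injective on
$$\Omega_*=G\times_H\omega_*,\qquad\omega_*=\{X\in\mathfrak q\mid|\operatorname{Re}\lambda|<\pi/2\ \text{ for all }\lambda\in\operatorname{spec}(\operatorname{ad}X)\}.$$
It is injective on all of $\Omega$ *if and only if* the real roots of a maximally compact Cartan subspace span the dual of its split part (Theorem 2.2). This holds, for example, whenever $\operatorname{rank}G/H=\operatorname{rank}K/K\cap H$.

Our main result concerns the images $D$ and $\Xi=\phi(\Omega_*)$. Let $\mathfrak a$ be maximal abelian in $\mathfrak q\cap\mathfrak p$, and put
$$q_0=\dim\mathfrak q\cap\mathfrak k-\dim Z_{\mathfrak q\cap\mathfrak k}(\mathfrak a)\ \le\ \sigma^-.$$
*The domain $\Xi$ is $q_0$-complete, and so is $D$ whenever $\phi$ is injective on $\Omega$* (Theorem 4.2). *If $q_0>0$, these domains are not even increasing unions of $(q_0-1)$-complete open sets* (Theorem 5.3). In rank one this removes the increasing union from Geatti's theorem and shows that her index is optimal. For $H=K$ it recovers the Steinness of the Akhiezer–Gindikin domain. The hypothesis on $D$ cannot be dropped: for the group $SL_4(\mathbb R)$, the domain $D$ is not an increasing union of $\sigma^-$-complete open sets. We do not determine the index of $D$ when $\phi$ is not injective.

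In higher rank the boundaries have corners, and a maximum of $q$-convex functions cannot in general be smoothed without raising $q$ [DF]. We get around this by finding a convex cone of invariant functions whose Levi forms all have at most $q_0$ negative eigenvalues.

Section 1 contains the notation and some facts on roots. Section 2 deals with injectivity. In section 3 we compute Levi forms, and in section 4 we prove $q_0$-completeness. Section 5 shows that $q_0$ is optimal, and section 6 contains the example.

## 1. Preliminaries.

The setting is that of [Ge]. The group $G^{\mathbb C}$ is complex, semisimple and simply connected. It carries three commuting involutions: a Cartan involution $\Theta$, a conjugation $\sigma$ with fixed group $G$, and a holomorphic involution $\tau$ with fixed group $H^{\mathbb C}$. Put $H=G\cap H^{\mathbb C}$ and $\theta=\Theta\sigma$. The manifold $\mathbf X=G^{\mathbb C}/H^{\mathbb C}$ is Stein, with base point $o$. The orbit $G\cdot o=G/H$ is closed, being a component of the fixed set of $\sigma$. We write $B$ for the Killing form and $\mathfrak m=Z_{\mathfrak q\cap\mathfrak k}(\mathfrak a)$.

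A complex manifold is *$q$-complete* if it has a smooth exhaustion function whose Levi form has at most $q$ non-positive eigenvalues at every point. The *index* of a quadratic or Hermitian form is its number of negative eigenvalues.

We use the following facts from [OM] and [OS]. Regular semisimple elements are dense in $\mathfrak q$. Every semisimple element of $\mathfrak q$ is $H$-conjugate to an element of a $\theta$-stable Cartan subspace $\mathfrak c=\mathfrak c_{\mathfrak k}\oplus\mathfrak c_{\mathfrak p}$. The roots of $\mathfrak c$ in $\mathfrak g^{\mathbb C}$ form a root system $\Delta_{\mathfrak c}$, possibly non-reduced, on the Euclidean space $i\mathfrak c_{\mathfrak k}\oplus\mathfrak c_{\mathfrak p}$. The roots of $\mathfrak a$ in $\mathfrak g$ form a root system $\Delta_{\mathfrak a}$.

For $\alpha\in\Delta_{\mathfrak c}$, let $\mathfrak g^\alpha$ be the root space, $m_\alpha$ its dimension, $H_\alpha$ the dual vector and $\alpha^\vee=2H_\alpha/|\alpha|^2$. The conjugate root is $\bar\alpha=-\alpha\circ\theta$. A root is *real* if $\bar\alpha=\alpha$, *imaginary* if $\bar\alpha=-\alpha$, and *complex* otherwise. Put $\mathfrak q^{\mathbb C}_\alpha=\mathfrak q^{\mathbb C}\cap(\mathfrak g^\alpha+\mathfrak g^{-\alpha})$, and $\mathfrak q_\alpha=\mathfrak q\cap\mathfrak q_\alpha^{\mathbb C}$ for $\alpha$ real or imaginary. There is always an $E\in\mathfrak g^\alpha$ with $B(E,\tau E)\ne0$, and then $E,\tau E,H_\alpha$ span a copy of $\mathfrak{sl}_2$.

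Consider the condition

**(R)** *For every $\theta$-stable Cartan subspace $\mathfrak c$, the vectors $H_\gamma$ with $\gamma$ real span $\mathfrak c_{\mathfrak p}$.*

**Remark 1.1.** The common kernel of the real roots in $\mathfrak c_{\mathfrak p}$ is the intersection of $\mathfrak q\cap\mathfrak p$ with the centre of $Z_{\mathfrak g}(\mathfrak c_{\mathfrak k})$. This centre grows with $\mathfrak c_{\mathfrak k}$, and the maximal abelian subspaces of $\mathfrak q\cap\mathfrak k$ are conjugate under $K\cap H$. So it suffices to test (R) on one $\mathfrak c$ with $\mathfrak c_{\mathfrak k}$ maximal. In particular (R) holds in rank one, for Riemannian spaces, and when $\operatorname{rank}G/H=\operatorname{rank}K/K\cap H$.

It also holds if $\Delta_{\mathfrak c}$ is of type $B_r$, $C_r$, $BC_r$, $E_7$, $E_8$, $F_4$ or $G_2$. In these cases $\theta$ acts as a Weyl group element fixing $\mathfrak c_{\mathfrak k}$ pointwise, hence as a product of reflections in real roots.

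**Lemma 1.2.** *Let $\Delta$ be a root system on a Euclidean space, and let $\Delta'$ be the set of roots vanishing on a given subspace. Let $\nu$ be an element of the coroot lattice of $\Delta$ lying in the span of $\Delta'^\vee$. If $r\ge0$ and $\gamma(x)\le r$ for all $\gamma\in\Delta'$, then $\langle x,\nu\rangle\le\frac r2|\nu|^2$.*

**Proof.** A basis of $\Delta'^\vee$ extends to a basis of $\Delta^\vee$ ([Bo], VI.1.7). Hence $\nu=\sum\gamma_j^\vee$ with $\gamma_j\in\Delta'$. Choose the number of summands minimal. Two coroots with negative inner product add up to a coroot or to zero, so all $\langle\gamma_j^\vee,\gamma_l^\vee\rangle\ge0$. Therefore
$$\langle x,\nu\rangle=\tfrac12\sum\gamma_j(x)|\gamma_j^\vee|^2\le\tfrac r2\sum|\gamma_j^\vee|^2\le\tfrac r2|\nu|^2.\qquad\square$$

Suppose that $\alpha\ne\bar\alpha$ and $\langle\alpha,\bar\alpha\rangle>0$. These two roots have equal length, so $\beta=\alpha-\bar\alpha$ is an imaginary root of the same length. We call such a root $\beta$ *special*.

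**Lemma 1.3.**

(i) *A special root $\beta$ is orthogonal to every imaginary root other than $\pm\beta$.*

(ii) *If $\beta$ is special, then $\mathfrak q_\beta\cap\mathfrak p\neq0$.*

(iii) *Assume (R). Let $X\in\mathfrak c$, and let $r$ be the largest real eigenvalue of $\operatorname{ad}X$. Then $\operatorname{Re}\alpha(X)\le2r$ for every root $\alpha$, and $\operatorname{Re}\alpha(X)\le r$ if $\langle\alpha,\bar\alpha\rangle\le0$.*

**Proof.** (i) For $\gamma$ imaginary we have $\langle\beta,\gamma\rangle=2\langle\alpha,\gamma\rangle$. Since $|\beta|=|\alpha|$, both Cartan integers $\beta(\gamma^\vee)$ and $\gamma(\beta^\vee)$ are even. Hence they vanish, or $\gamma=\pm\beta$.

(ii) Take $E\in\mathfrak g^\alpha$ with $B(E,\tau E)\ne0$. The vector $\theta E\in\mathfrak g^{-\bar\alpha}$ has negative weight for $H_\alpha$, so $W=[E,\theta E]\ne0$ by $\mathfrak{sl}_2$-theory. As $W\in\mathfrak g^\beta\cap\mathfrak p^{\mathbb C}$, the $\sigma$-stable space $\mathfrak q^{\mathbb C}_\beta\cap\mathfrak p^{\mathbb C}$ contains $W-\tau W\neq0$.

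(iii) Apply Lemma 1.2 to the real roots, to the $\mathfrak c_{\mathfrak p}$-component $x$ of $X$, and to $\nu=\alpha^\vee+\bar\alpha^\vee\in\mathfrak c_{\mathfrak p}$. We have $\langle x,\nu\rangle=4\operatorname{Re}\alpha(X)/|\alpha|^2$ and $|\nu|^2\le16/|\alpha|^2$. If $\langle\alpha,\bar\alpha\rangle\le0$, then $|\nu|^2\le8/|\alpha|^2$. $\square$

## 2. Injectivity of the polar map.

For $Z\in\mathfrak g^{\mathbb C}$ put $\mathcal E(Z)=\exp4iZ$, and let $Z=Z_s+Z_n$ be the Jordan decomposition. Call $Z$ *admissible* if $\operatorname{ad}Z$ has no eigenvalue in $\frac\pi2\mathbb Z\setminus\{0\}$. Then $\mathcal E$ is locally biholomorphic at $Z$, and the fixed space of $\operatorname{Ad}\mathcal E(Z_s)$ is $\ker\operatorname{ad}Z_s$. Elements of $\omega$ are admissible.

Simple connectedness of $G^{\mathbb C}$ is used in two ways. The kernel of $\mathcal E$ on a Cartan subalgebra is $\frac\pi2$ times the coroot lattice, and centralizers of semisimple elements are connected [Hu]. For injectivity domains of the exponential map in general, see [LT].

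**Lemma 2.1.**

(i) *If $Z,Z'$ are admissible and $\mathcal E(Z)=\mathcal E(Z')$, then $Z_n=Z'_n$, $[Z_s,Z'_s]=0$ and $\mathcal E(Z_s-Z_s')=e$.*

(ii) *Let the spectra of the operators $\operatorname{ad}M_k$ lie in a compact set disjoint from $\frac\pi2\mathbb Z\setminus\{0\}$. If $\mathcal E(M_k)$ converges, then a subsequence of $M_k$ converges.*

**Proof.** (i) Uniqueness of the Jordan decomposition gives $Z_n=Z_n'$ and $\mathcal E(Z_s)=\mathcal E(Z'_s)$. So $\operatorname{Ad}\mathcal E(Z_s)$ fixes $Z_s'$, and $Z_s'$ commutes with $Z_s$.

(ii) We pass to subsequences freely. Fix a Cartan subalgebra $\mathfrak j$. Conjugates of the $(M_k)_s$ in $\mathfrak j$ converge to an admissible element $S$. The semisimple part of $\lim\mathcal E(M_k)$ is conjugate to $\mathcal E(S)$, and we may assume it equals $\mathcal E(S)$. The unipotent part is $\mathcal E(N)$, with $N$ nilpotent and fixed by $\operatorname{Ad}\mathcal E(S)$. Thus $[S,N]=0$, and the limit is $\mathcal E(S+N)$. By local invertibility, $\mathcal E(M_k)=\mathcal E(M'_k)$ with $M_k'\to S+N$.

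By (i), $(M_k)_s$ and $(M'_k)_s$ are simultaneously conjugate to elements $T_k,T'_k\in\mathfrak j$ whose difference lies in the lattice $\ker\mathcal E|_{\mathfrak j}$. Their limits $T,T'$ are both conjugate to $S$, and $\mathcal E(T)=\mathcal E(T')$. An element conjugating $T$ to $T'$ therefore centralizes $\mathcal E(T)$. This centralizer is connected, with Lie algebra $\ker\operatorname{ad}T$, so $T'=T$. Hence $T_k=T_k'$, and so $M_k=M'_k$, for large $k$. $\square$

Define $\eta\colon\mathbf X\to G^{\mathbb C}$ by $\eta(x\cdot o)=y\,\sigma(y)^{-1}$, where $y=x\tau(x)^{-1}$. A direct computation gives
$$\eta(\phi[g,X])=\mathcal E(\operatorname{Ad}_gX),\qquad\phi[g,X]=\exp(i\operatorname{Ad}_gX)\,g\cdot o.\tag{2.1}$$

**Theorem 2.2.** *The polar map is injective on $\Omega_*$. It is injective on $\Omega$ if and only if (R) holds.*

**Proof.** Let $\phi[e,X]=\phi[g,Y]$, where either $X,Y\in\omega_*$, or $X,Y\in\omega$ and (R) holds. It suffices to prove that $X=\operatorname{Ad}_gY$. Indeed, (2.1) then gives $g\cdot o=o$, so that $g\in H$ and $[g,Y]=[e,X]$.

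By (2.1) and Lemma 2.1(i), the nilpotent parts of $X$ and $\operatorname{Ad}_gY$ agree. Their semisimple parts lie in one Cartan subalgebra of $\mathfrak g^{\mathbb C}$ and differ by $\frac\pi2\nu$, with $\nu$ in the coroot lattice. Write them as $x_1+iy$ and $x_2+iy$, with $x_1,x_2,y$ in the real span of the coroots.

In the first case let $\Delta'$ consist of all roots of this Cartan subalgebra. In the second case let it consist of the roots vanishing on $y$. In both cases there is $0\le r<\pi/2$ with $|\gamma(x_l)|\le r$ for all $\gamma\in\Delta'$ and $l=1,2$.

We claim that $x_1,x_2$ lie in the span of $\Delta'^\vee$. Only the second case needs an argument, and there the claim says that $x_l$ lies in the derived algebra of $Z_{\mathfrak g^{\mathbb C}}(y)$. This property of the element $x_l+iy$ is invariant under conjugation. It holds for elements of a $\theta$-stable Cartan subspace by (R), because $H_\gamma\in[\mathfrak g^\gamma,\mathfrak g^{-\gamma}]$ and $\mathfrak g^{\pm\gamma}$ centralize $\mathfrak c_{\mathfrak k}$ for real $\gamma$.

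Lemma 1.2, applied to $x_1$ and $-x_2$, now gives
$$\tfrac\pi2|\nu|^2=\langle x_1-x_2,\nu\rangle\le r|\nu|^2 .$$
Thus $\nu=0$, as required.

For the converse we use the construction of [Ge], Sect. 6. If (R) fails for $\mathfrak c$, the common kernel of the real roots in $\mathfrak c_{\mathfrak p}$ is a non-zero subspace, rational for the coroot lattice. It contains some $x\ne0$ with $\exp ix=e$. Choose $Y\in\mathfrak c_{\mathfrak k}$ on which no non-real root vanishes. Then $[e,Y]$ and $[e,Y+x]$ are distinct points of $\Omega$ with the same image. $\square$

The constant $\pi/2$ in $\omega_*$ cannot be increased when $\mathfrak a\neq0$, since $d\phi$ is singular on $\mathfrak a\cap\partial\omega$ ([Ge], Prop. 2.1). Condition (R) does not force $\Omega=\Omega_*$. For example, the split group $G_2$ has a Cartan subalgebra with real roots $\pm\gamma$ and a complex root whose real part is $\frac32\gamma$.

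In sections 4 and 5, the triple $(\Omega_1,D_1,\Pi)$ denotes either of
$$(\Omega_*,\ \Xi,\ \{\operatorname{Re}\lambda<\pi/2\}),\qquad\text{or, if (R) holds,}\qquad(\Omega,\ D,\ \mathbb C\setminus[\pi/2,\infty)).$$
The spectrum of $\operatorname{ad}X$ is symmetric about $0$, so $[g,X]\in\Omega_1$ exactly when this spectrum lies in $\Pi$. We identify $\Omega_1$ with $D_1$ by $\phi$.

**Corollary 2.3.** *If $C\subset\Pi$ is closed in $\mathbb C$, then $\{\phi[g,X]\mid\operatorname{spec}(\operatorname{ad}X)\subset C\}$ is closed in $\mathbf X$.*

**Proof.** Let points $z_k=\phi[g_k,X_k]$ of this set converge in $\mathbf X$, and put $M_k=\operatorname{Ad}_{g_k}X_k$. Then $\mathcal E(M_k)=\eta(z_k)$ converges, so the eigenvalues of $\operatorname{ad}M_k$ have bounded imaginary parts. Their real parts are bounded by the definition of $\omega_*$, or by Lemma 1.3(iii).

By Lemma 2.1(ii) we may assume that $M_k$ converges. Then $g_k\cdot o=\exp(-iM_k)z_k$ converges in $G/H$. Hence $[g_k,X_k]$ converges in $G\times_H\mathfrak q$, to a point whose spectrum lies in $C$. $\square$

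## 3. The Levi form of invariant functions.

Let $f$ be a smooth $H$-invariant function on an invariant open subset of $\omega$, and put $\tilde f[g,X]=f(X)$. Let $\xi$ and $\mathcal H$ be the gradient and the Hessian operator of $f$ at $X$ with respect to $B$. Invariance gives $[X,\xi]=0$ and $\mathcal H[Z,X]=[Z,\xi]$ for $Z\in\mathfrak h$. Differentiating the first identity gives $[X,\mathcal HY]=[\xi,Y]$ for $Y\in\mathfrak q$. Hence $\mathcal H$ commutes with $(\operatorname{ad}X)^2$.

The next lemma is an indefinite version of the link between convex and plurisubharmonic functions in [BHH].

**Lemma 3.1.** *The Levi form of $\tilde f$ at $[g,X]$ has the same index as the real Hessian of $f$ at $X$.*

**Proof.** We may take $g=e$. For $A,Y\in\mathfrak q$, let $(A,Y)$ be the tangent vector of the curve $[\exp tA,X+tY]$. Its image under $d\phi$ is the translate by $\exp iX$ of
$$\cos(\operatorname{ad}X)A+i\,\frac{\sin\operatorname{ad}X}{\operatorname{ad}X}\,Y\in\mathfrak q^{\mathbb C}.$$
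The complex structure is therefore $J(A,Y)=(-T^{-1}Y,TA)$, where $T=\operatorname{ad}X\cot\operatorname{ad}X$.

Since $T\xi=\xi$, the form $\vartheta=d\tilde f\circ J$ satisfies $\vartheta(A,Y)=B(\xi,A)$. Its pull-back to $G\times\mathfrak q$ is thus $B(\nabla f,g^{-1}dg)$. As $[\mathfrak q,\mathfrak q]\perp\xi$, we get
$$d\vartheta\big((A,Y),(A',Y')\big)=B(\mathcal HY,A')-B(\mathcal HY',A).$$
Up to a positive factor, the Levi form at $v=(A,Y)$ is
$$-d\vartheta(v,Jv)=B(\mathcal HY,T^{-1}Y)+B(\mathcal HTA,A).$$

On the plane slit along the two rays $\pm[\pi/2,\infty)$, the function $\lambda\cot\lambda$ has an even holomorphic square root which is real on $(-\pi/2,\pi/2)$. Hence $T=Q^2$, with $Q$ an invertible real polynomial in $(\operatorname{ad}X)^2$. The operator $Q$ is $B$-symmetric and commutes with $\mathcal H$. So the last expression equals $\operatorname{Hess}f(Q^{-1}Y)+\operatorname{Hess}f(QA)$. Its real index is twice that of $\operatorname{Hess}f$. $\square$

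Now let $X$ be a regular element of a $\theta$-stable Cartan subspace $\mathfrak c$. Then $\xi\in\mathfrak c$, the operator $\mathcal H$ preserves $\mathfrak c$, and it acts on $\mathfrak q^{\mathbb C}_\alpha$ by the scalar $\alpha(\xi)/\alpha(X)$. Let $\mathfrak c^0_{\mathfrak k}\subset\mathfrak c_{\mathfrak k}$ be the common kernel of the special roots.

We call $f$ *tame* if the following hold for all such $\mathfrak c$ and $X$:

- (T1) $\operatorname{Hess}f\ge0$ on $\mathfrak c_{\mathfrak p}\oplus\mathfrak c_{\mathfrak k}^0$.
- (T2) $\gamma(\xi)/\gamma(X)\ge0$ for every real or special root $\gamma$.
- (T3) $\gamma(\xi)=0$ for every imaginary root $\gamma$ which is not special.

A convex combination of tame functions is tame on their common domain.

**Proposition 3.2.** *If $f$ is tame, the Levi form of $\tilde f$ has index at most $q_0$ everywhere.*

**Proof.** An upper bound on the index is a closed condition. By Lemma 3.1, it suffices to bound the index of $\operatorname{Hess}f$ at a regular point $X\in\mathfrak c$.

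On $\mathfrak q_\gamma$, with $\gamma$ real, the Hessian is a non-negative multiple of $B$. For $\alpha$ complex, identify $\mathfrak q\cap(\mathfrak q_\alpha^{\mathbb C}+\mathfrak q_{\bar\alpha}^{\mathbb C})$ with $\mathfrak q_\alpha^{\mathbb C}$. There the Hessian and $B$ are real parts of complex quadratic forms, and $B$ is non-degenerate. So on each of these $\theta$-stable pieces, the index of the Hessian is at most that of $B$. The real and complex roots therefore contribute at most $\sigma^--\dim Z_{\mathfrak q\cap\mathfrak k}(\mathfrak c_{\mathfrak p})$.

Let $\pm\beta_1,\dots,\pm\beta_k$ be the special roots, and put
$$\mathfrak e_j=\mathbb R\,iH_{\beta_j}\oplus(\mathfrak q_{\beta_j}\cap\mathfrak k)\subset Z_{\mathfrak q\cap\mathfrak k}(\mathfrak c_{\mathfrak p}).$$
By (T1)–(T3), the space $\mathfrak c$ and the imaginary roots together contribute at most $\sum\dim\mathfrak e_j$.

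By Lemma 1.3(ii) we can choose $0\neq Y_j\in\mathfrak q_{\beta_j}\cap\mathfrak p$. By Lemma 1.3(i), $\beta_j\pm\beta_l$ is not a root for $j\ne l$. Hence $\mathfrak b=\mathfrak c_{\mathfrak p}+\sum\mathbb RY_j$ is abelian, and $[\mathfrak e_j,Y_l]=0$ for $j\ne l$.

Moreover, $\operatorname{ad}Y_j$ is injective on $\mathfrak e_j$. To see this, note that $\mathbb RY_j\oplus(\mathfrak c\cap\ker\beta_j)$ is a Cartan subspace, by its dimension. An element of $\mathfrak e_j$ commuting with $Y_j$ centralizes this subspace, hence belongs to it. It is also orthogonal to it, so it is zero.

Thus $Z_{\mathfrak q\cap\mathfrak k}(\mathfrak b)$ meets $\bigoplus\mathfrak e_j$ trivially. Since $\mathfrak b$ is $K\cap H$-conjugate to a subspace of $\mathfrak a$,
$$\dim Z_{\mathfrak q\cap\mathfrak k}(\mathfrak c_{\mathfrak p})-\sum\dim\mathfrak e_j\ \ge\ \dim Z_{\mathfrak q\cap\mathfrak k}(\mathfrak b)\ \ge\ \dim\mathfrak m .$$
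The total index is therefore at most $\sigma^--\dim\mathfrak m=q_0$. $\square$

## 4. The $q_0$-completeness of the domains.

We begin with a gluing lemma. Its proof is the patching method of Richberg [Ri]; compare also [Bu].

**Lemma 4.1.** *Let $U\subset\mathbf X$ be open. Let $F\ge0$ be continuous on $U$, with all sets $\{F\le c\}$ closed in $\mathbf X$. Suppose that each $z\in U$ has a smooth function $F_z$, defined near $z$, such that*
$$F_z(z)=F(z),\qquad F_z\le F+O(|\zeta|^3)$$
*in holomorphic coordinates $\zeta$ centred at $z$. Suppose also that every finite convex combination of the $F_z$ has Levi form of index at most $q$ where it is defined. Then $U$ is $q$-complete.*

**Proof.** Let $\varrho\ge0$ be a smooth strictly plurisubharmonic exhaustion of $\mathbf X$. Then $\Phi=F+\varrho$ exhausts $U$.

Given $z$, choose $\varepsilon>0$ so that $\varrho_z=\varrho-\varepsilon|\zeta|^2$ is strictly plurisubharmonic near $z$. On the boundary of a small ball $B_z\Subset U$ we have $F_z+\varrho_z<\Phi$. We may assume that $\Phi$ oscillates by less than $1$ on $B_z$. For small $\eta_z>0$, the function $G_z=F_z+\varrho_z+2\eta_z$ satisfies
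$$G_z+\eta_z<\Phi\ \text{ on }\partial B_z,\qquad G_z-\eta_z>\Phi\ \text{ near }z.$$
Cover each compact set $\{m\le\Phi\le m+1\}$ by finitely many of the latter neighbourhoods. The corresponding balls form a locally finite family.

Let $\Psi$ be the regularized maximum of these $G_z$, with parameters $\eta_z$ ([De], I.5.18). Near $\partial B_z$ the function $G_z$ does not contribute, so $\Psi$ is smooth, and $\Psi\ge\Phi$. Locally $\Psi=M(G_{z_1},\dots,G_{z_m})$, where $M$ is convex and its partial derivatives $a_j\ge0$ have sum $1$. Writing $L$ for the Levi form, we get
$$L(\Psi)\ge\sum a_jL(F_{z_j})+\sum a_jL(\varrho_{z_j}).$$
The first sum has index at most $q$, and the second is positive definite. $\square$

**Theorem 4.2.** *The domain $\Xi$ is $q_0$-complete. If $\phi$ is injective on $\Omega$, then $D$ is $q_0$-complete.*

**Proof.** If $D_1=\Xi$, put $\kappa=0$. Otherwise put $\kappa(t)=c\,t^2e^{-1/t^2}$, with $c>0$ so small that $\kappa''<1$. Define
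$$u_k(s+it)=k\exp\big(k(s-\pi/2)-\kappa(kt)\big),\qquad u=\sup_{k\ge1}u_k .$$
We have $u_k\to0$ locally uniformly on $\Pi$, while $u_k\ge k$ off $\Pi$. So on $\Pi$ the function $u$ is locally a maximum of finitely many $u_k$, and its sublevel sets are closed in $\mathbb C$. It is even in $t$, strictly increasing in $s$, and non-increasing in $|t|$. Each $u_k$ has positive Laplacian $k^2(1+\kappa'(kt)^2-\kappa''(kt))u_k$.

Set
$$F[g,X]=\max\{u(\lambda)\mid\lambda\in\operatorname{spec}(\operatorname{ad}X)\}.$$
By Corollary 2.3, the sublevel sets of this continuous function are closed in $\mathbf X$. By Lemma 4.1 and Proposition 3.2, it suffices to find, for each $z=[g_0,X_0]$, a function $F_z=\tilde f$ with $f$ tame.

*Construction of $f$.* Choose an eigenvalue $\lambda_0=s_0+it_0$ of $\operatorname{ad}X_0$ maximizing $u$, with $t_0\ge0$. Take $\lambda_0$ real if possible. Choose $k$ with $u_k(\lambda_0)=u(\lambda_0)$. We define a harmonic polynomial $v$ with $v(\lambda_0)=u(\lambda_0)$.

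*Case I: $\kappa=0$ or $t_0=0$.* Put $v=u(\lambda_0)(1+k(s-s_0))$. Since $\kappa$ vanishes to infinite order at $0$, we have $v\le u+O(|\lambda-\lambda_0|^m)$ for every $m$.

*Case II: $\kappa\ne0$ and $t_0>0$.* Subtract $\varepsilon_1(s-s_0)^2+\varepsilon_2(t-t_0)^2$ from the second-order Taylor polynomial of $u_k$ at $\lambda_0$. Take $\varepsilon_1>0$ small, and $\varepsilon_2>0$ such that the result $v$ is harmonic. Near $\lambda_0$ we have $v\le u$, $v_s>0$, $v_{ss}>0$ and $v_t<0$.

Take $\delta>0$ so small that these inequalities hold on the $\delta$-disc about $\lambda_0$. We also require that distinct real parts of eigenvalues of $\operatorname{ad}X_0$ differ by more than $2\delta$, and likewise for imaginary parts.

Consider those $X$ for which the open $\delta$-disc about each eigenvalue of $\operatorname{ad}X_0$ contains as many eigenvalues of $\operatorname{ad}X$ as of $\operatorname{ad}X_0$, counted with multiplicity. On this invariant open set, let $f(X)$ be the mean of $v$ over the eigenvalues of $\operatorname{ad}X$ in the disc about $\lambda_0$. Since $v$ is the real part of a holomorphic polynomial, Cauchy's formula shows that $f$ is real analytic. Eigenvalues depend Hölder continuously on $X$, so $\tilde f\le F+O(|\zeta|^3)$, and $\tilde f(z)=F(z)$.

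*Tameness of $f$.* Let $X\in\mathfrak c$ be a regular point in the domain of $f$, and put $I=\{\alpha\mid|\alpha(X)-\lambda_0|<\delta\}$. Up to an additive constant and a positive factor, which we ignore,
$$f|_{\mathfrak c}=\sum_{\alpha\in I}m_\alpha\,v\circ\alpha\quad\text{near }X.$$

Let $\gamma$ be a real root with $\gamma(X)>0$. Then
$$\gamma(\xi)=df(H_\gamma)=\sum_{\alpha\in I}m_\alpha v_s(\alpha(X))\langle\alpha,\gamma\rangle .$$
Suppose that $\alpha\in I$ and $\langle\alpha,\gamma\rangle<0$. Then $(s_\gamma\alpha)(X)-\alpha(X)$ is a positive real number. So $(s_\gamma\alpha)(X)$ is $\delta$-close to an eigenvalue $\lambda_1$ of $\operatorname{ad}X_0$ with $\operatorname{Im}\lambda_1=t_0$ and $\operatorname{Re}\lambda_1\ge s_0$. Maximality of $u(\lambda_0)$ forces $\lambda_1=\lambda_0$, that is, $s_\gamma\alpha\in I$. Since $v_{ss}\ge0$, the terms of $\alpha$ and $s_\gamma\alpha$ have non-negative sum. All unpaired terms are non-negative. This proves (T2) for real roots.

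In Case I, $f|_{\mathfrak c}$ is locally affine and constant along $\mathfrak c_{\mathfrak k}$, so the remaining conditions hold.

In Case II, every real eigenvalue $r_0$ of $\operatorname{ad}X_0$ is smaller than $s_0$. Otherwise $u(r_0)\ge u(\lambda_0)$, and $\lambda_0$ would have been chosen real. By the choice of $\delta$, every real eigenvalue of $\operatorname{ad}X$ is then smaller than $s_0-\delta$. Lemma 1.3(iii) shows that $\langle\alpha,\bar\alpha\rangle>0$ for all $\alpha\in I$. Since $\operatorname{Im}\alpha(X)>0$, the root $\beta_\alpha=\alpha-\bar\alpha$ is special, and $\operatorname{Im}\beta_\alpha(X)>0$.

In particular $\operatorname{Im}\alpha$ vanishes on $\mathfrak c_{\mathfrak p}\oplus\mathfrak c^0_{\mathfrak k}$, and (T1) follows from $v_{ss}>0$. Finally, let $\gamma$ be imaginary with $\operatorname{Im}\gamma(X)>0$. Then
$$\frac{\gamma(\xi)}{\gamma(X)}=-\frac{df(iH_\gamma)}{\operatorname{Im}\gamma(X)}=-\frac1{2\operatorname{Im}\gamma(X)}\sum_{\alpha\in I}m_\alpha v_t(\alpha(X))\langle\beta_\alpha,\gamma\rangle .$$
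By Lemma 1.3(i), only terms with $\beta_\alpha=\gamma$ survive. As $v_t<0$, this gives (T3) and the rest of (T2). $\square$

## 5. Optimality of the index.

The obstruction we use is the Morse-theoretic vanishing theorem for $q$-Runge pairs (cf. [So]), in the following form.

**Lemma 5.1.** *Let $\rho$ be a smooth plurisubharmonic function on a complex manifold $\mathcal Y$ of dimension $d$. Let $\Sigma\subset\{\rho\ge0\}$ be a closed submanifold of real codimension $d+m$. Let $\Gamma$ be a smooth map into $\mathcal Y$ from a compact $(d+m)$-manifold with boundary. Suppose that $\Gamma$ sends the boundary into $\{\rho<0\}$ and meets $\Sigma$ exactly once, transversally. Then $\mathcal Y$ is not an increasing union of $(m-1)$-complete open sets.*

**Proof.** By compactness, it suffices to exclude that $\mathcal Y$ itself is $(m-1)$-complete, with exhaustion $\Psi\ge0$. Let $C$ be the image of the boundary, and let $\rho\le-\delta<0$ on $C$. The function $\Psi+e^{M(\rho+\delta)}$ is another such exhaustion. Take $M$ large and perturb it to a Morse function $\Psi'$. There is then a regular value $c$ with $C\subset\{\Psi'\le c\}\subset\mathcal Y\setminus\Sigma$.

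All Morse indices of $\Psi'$ are at most $d+m-1$, so $H_{d+m}(\mathcal Y,\{\Psi'\le c\};\mathbb Z/2)=0$. But $\Gamma$ defines a class in this group whose intersection number with $\Sigma$ is $1$. $\square$

We apply this to preimages. If $U$ is Stein and $j\colon U\to\mathbf X$ is holomorphic, the preimage of a $q$-complete open set is $q$-complete: add a strictly plurisubharmonic exhaustion of $U$ to $\Psi\circ j$.

Assume $q_0>0$. Put $\omega_0=\mathfrak a\cap\omega$, a bounded convex set invariant under the reflections of $\Delta_{\mathfrak a}$. From now on $\xi$ denotes a fixed element of $\mathfrak a$ on which no root vanishes. Call $\alpha\in\Delta_{\mathfrak a}$ positive if $\alpha(\xi)>0$. Let $x_0$ maximize $B(\xi,\cdot)$ on $\overline{\omega_0}$. By reflection invariance, $0\le\alpha(x_0)\le\pi/2$ for all positive $\alpha$. Put $a_0=\exp ix_0$ and $z_0=a_0\cdot o$.

Let $\mathfrak g_k$ be the eigenspace of $\operatorname{ad}x_0$ for the eigenvalue $k\pi/2$. Consider the reductive algebra $\tilde{\mathfrak g}=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. On it, $\operatorname{Ad}(a_0^2)$ is $(-1)^k$ on $\mathfrak g_k$, and
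$$\tilde\tau=\operatorname{Ad}(a_0^2)\,\tau=\operatorname{Ad}(a_0)\,\tau\operatorname{Ad}(a_0)^{-1}$$
is an involution. Its fixed algebra $\tilde{\mathfrak h}$ generates a connected subgroup $\tilde H\subset G$ fixing $z_0$. Put
$$\mathfrak r=\{Y\in\tilde{\mathfrak g}\mid\tilde\tau Y=-Y,\ \tau\theta Y=-Y\}\supset\mathfrak m .$$

The next lemma is an analogue of the inertia theorem for matrices. Its proof uses the compression argument familiar from Ol'shanskii semigroups.

**Lemma 5.2.** *If $Y\in\mathfrak r$ and $\varepsilon>0$ are both sufficiently small, then $\exp\big(i(Y-\varepsilon x_0)\big)z_0\in\Xi$.*

**Proof.** The conjugation $\Theta'=\operatorname{Ad}(a_0^2)\Theta$ of $\tilde{\mathfrak g}^{\mathbb C}$ defines a real form $\mathfrak g'$ of Hermitian type, and $\mathfrak r\subset\mathfrak g'$. Put $\mathfrak b_\pm=\mathfrak g_0^{\mathbb C}\oplus\mathfrak g_{\pm1}^{\mathbb C}$. In the flag manifold of conjugates of $\mathfrak b_-$, the parabolic subalgebras opposite to $\mathfrak b_+$ form the open cell $\mathfrak g_1^{\mathbb C}$. By the theorems of Harish-Chandra and Hermann [Wo], the orbit of $\mathfrak b_-$ under the connected group of $\mathfrak g'$ is a bounded convex domain $\mathcal B\ni0$ in this cell. The element $\exp(-tx_0)$ acts on the cell by the scalar $e^{-t\pi/2}$.

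Put $X=Y-\varepsilon x_0$. For all sufficiently small $W\in\tilde{\mathfrak g}^{\mathbb C}$, the vector field of $W-\varepsilon x_0$ points into $\mathcal B$ along $\partial\mathcal B$. By Trotter's formula, the forward flow of $X+W$ then preserves $\overline{\mathcal B}$. So for small $t>0$, a whole neighbourhood of $\exp tX$ in the complex group maps $\overline{\mathcal B}$ into itself. Orbit maps are open, hence $\exp(tX)\overline{\mathcal B}\subset\mathcal B$.

A holomorphic self-map of a bounded domain with relatively compact image has a unique fixed point, and the eigenvalues of its derivative there have modulus less than $1$. By uniqueness, the fixed point $\mathfrak b\in\mathcal B$ of $\exp tX$ is fixed by the whole flow and by $\sigma$. Thus $X\in\mathfrak b$, and the eigenvalues of $\operatorname{ad}X$ on $\tilde{\mathfrak g}^{\mathbb C}/\mathfrak b$ have negative real part.

For any $\mathfrak b_1,\mathfrak b_2\in\mathcal B$, the subalgebra $\mathfrak b_1$ is opposite to $\Theta'\mathfrak b_2$; by homogeneity this reduces to $\mathfrak b_2=\mathfrak b_-$. Now $\tilde\tau=\Theta'\circ\Theta\tau$, and $\Theta\tau$ preserves $\mathcal B$, since it fixes $x_0$ and commutes with $\Theta'$. Hence $\mathfrak b_1+\tilde\tau\mathfrak b_1=\tilde{\mathfrak g}^{\mathbb C}$, and so $\tilde{\mathfrak h}^{\mathbb C}+\mathfrak b_1=\tilde{\mathfrak g}^{\mathbb C}$.

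Every point of the connected set $\mathcal B\cap\mathfrak g_1$ therefore has an open $\tilde H$-orbit in the real flag manifold. It follows that $\mathfrak b=\operatorname{Ad}_h\mathfrak b_-$ for some $h\in\tilde H$.

The element $X'=\operatorname{Ad}_h^{-1}X$ lies in $\mathfrak b_-$ and satisfies $\tilde\tau X'=-X'$. So it lies in $\mathfrak b_+$ as well, and $X'\in\mathfrak q\cap\mathfrak g_0$. We obtain
$$\exp(iX)z_0=\phi[h,x_0+X'].$$
The eigenvalues of $\operatorname{ad}X'$ are those of $\operatorname{ad}X$, hence small. They have negative real part on $\mathfrak g_1$, and by duality positive real part on $\mathfrak g_{-1}$. All other eigenvalues of $\operatorname{ad}x_0$ lie in $(-\pi/2,\pi/2)$. Hence $x_0+X'\in\omega_*$. $\square$

Let $\mathfrak n\subset\mathfrak g$ be the sum of the positive root spaces of $\mathfrak a$, and let $\mathfrak n^\pm$ be its $\pm1$-eigenspaces for $\tau\theta$. Put $\mathfrak s=\mathfrak a\oplus\mathfrak n$ and $\mathfrak s^+=\mathfrak a\oplus\mathfrak n^+$. Then
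$$\dim\mathfrak n^-=q_0,\qquad\mathfrak g^{\mathbb C}=\mathfrak s^{\mathbb C}\oplus\mathfrak m^{\mathbb C}\oplus\operatorname{Ad}(a_0)\mathfrak h^{\mathbb C}.\tag{5.1}$$

Let $G^+$ be the connected group with Lie algebra $\mathfrak g^+=(\mathfrak h\cap\mathfrak k)\oplus(\mathfrak q\cap\mathfrak p)$. The orbit $G^+\cdot o$ is closed in $G/H$. It is a Riemannian symmetric space of non-compact type, up to a Euclidean factor, with Iwasawa algebra $\mathfrak s^+$. Put $D^+=G^+\exp(i\omega_0)\cdot o$. This set is closed in $D_1$, since it corresponds to the part of $\Omega_1$ tangent to $G^+\cdot o$. By dimension, it is open in the complex orbit $G^{+\mathbb C}\cdot o$.

We use the complex convexity theorem of Gindikin and Krötz [GK], together with the complex Iwasawa decomposition of [H], [Ma]. Applied to $G^+\cdot o$, it provides a continuous map $\chi\colon D^+\to\mathfrak a^{\mathbb C}$ with
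$$z\in\exp(\mathfrak n^{+\mathbb C})\exp\chi(z)\cdot o,\qquad\chi(\exp(ix)\cdot o)=ix\quad(x\in\omega_0),$$
such that $\operatorname{Im}\chi(g\exp(ix)\cdot o)$ lies in the convex hull of the orbit of $x$ under the Weyl group of $(\mathfrak g^+,\mathfrak a)$. In particular,
$$\operatorname{Im}\chi(D^+)\subset\omega_0.\tag{5.2}$$

**Theorem 5.3.** *If $q_0>0$, then $\Xi$ is not an increasing union of $(q_0-1)$-complete open sets. The same is true of $D$ when $\phi$ is injective on $\Omega$.*

**Proof.** Let $U$ be a small ball about $0$ in $\mathfrak s^{\mathbb C}$, and put $d=\dim\mathfrak s$. Define $j(w)=\exp(w)z_0$ on $U$, and put $\mathcal Y=j^{-1}(D_1)$. We apply Lemma 5.1 with $m=q_0$ and the pluriharmonic function
$$\rho(w)=-B(\xi,\operatorname{Im}w)+\delta\big(|\operatorname{Im}w|^2-|\operatorname{Re}w|^2\big),$$
where $\delta>0$ is small.

*The submanifold.* For small $\varepsilon>0$, let $\Sigma_\varepsilon$ be the component of $\mathcal Y\cap i\mathfrak s^+$ containing $-i\varepsilon x_0$. It is closed in $\mathcal Y$ and has real codimension $d+q_0$. Its image is a connected subset of $D_1\cap G^{+\mathbb C}\cdot o$ meeting $D^+$, so it lies in $D^+$.

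The $\mathfrak a^{\mathbb C}$-component in the decomposition defining $\chi$ is unique up to a discrete set. Indeed, if $na\in H^{\mathbb C}$ with $n\in\exp\mathfrak n^{\mathbb C}$ and $a\in\exp\mathfrak a^{\mathbb C}$, applying $\tau$ gives $n=e$ and $a^2=e$. Let $w_{\mathfrak a}$ be the $\mathfrak a^{\mathbb C}$-component of $w$. The identity $\chi(j(w))=w_{\mathfrak a}+ix_0$ holds at $-i\varepsilon x_0$, hence on all of $\Sigma_\varepsilon$. By (5.2) and the choice of $x_0$, we get $B(\xi,\operatorname{Im}w)\le0$ there. Thus $\rho\ge0$ on $\Sigma_\varepsilon$.

*The disc.* Choose a basis $E_1,\dots,E_{q_0}$ of $\mathfrak n^-$ consisting of root vectors, with roots $\alpha_l$, orthonormal for $-B(\cdot,\theta\,\cdot)$. Since $\tau E_l=-\theta E_l$,
$$B(\xi,[E_l,\tau E_k])=\alpha_l(\xi)\delta_{lk}.\tag{5.3}$$
Put $c_l=e^{2i\alpha_l(x_0)}$. Either $\operatorname{Im}c_l>0$ or $c_l=\pm1$. We always have $c_lE_l+\tau E_l\in\operatorname{Ad}(a_0)\mathfrak h^{\mathbb C}$. If $c_l=\pm1$, then $E_l-c_l\tau E_l\in\mathfrak r$.

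For $t\in\mathbb R^{q_0}$ and $A_{\mathfrak m},Y_{\mathfrak m}\in\mathfrak m$, set
$$A=\sum_lt_l\,\tau E_l+A_{\mathfrak m},\qquad Y=-\sum_{c_l=\pm1}t_l(E_l-c_l\tau E_l)+Y_{\mathfrak m}.$$
By (5.1), for small values of the parameters we can write uniquely
$$\exp(A)\exp\big(i(Y-\varepsilon x_0)\big)z_0=\exp(w)\exp(w')z_0,\qquad w\in\mathfrak s^{\mathbb C},\ w'\in\mathfrak m^{\mathbb C}.$$
To first order, $w'=A_{\mathfrak m}+iY_{\mathfrak m}$. By the implicit function theorem, the equation $w'=0$ determines $A_{\mathfrak m},Y_{\mathfrak m}$ as smooth functions of $(t,\varepsilon)$. They vanish for $t=0$, and are $O(|t|^2)$ for $\varepsilon=0$. We obtain a smooth function $w(t,\varepsilon)$ with $w(0,\varepsilon)=-i\varepsilon x_0$. By Lemma 5.2, $j(w(t,\varepsilon))\in\Xi$ for $\varepsilon>0$.

For $\varepsilon=0$ we have $\exp A\exp iY=\exp w\exp V$ with $V\in\operatorname{Ad}(a_0)\mathfrak h^{\mathbb C}$. The vectors $A$, $Y$, $V$ are orthogonal to $\xi$, so the Campbell–Hausdorff formula gives
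$$B(\xi,w)=\tfrac12B\big(\xi,[A,iY]-[w,V]\big)+O(|t|^3).$$
The linear terms of $w$ and $V$ are read off from $w+V=A+iY+O(|t|^2)$. By (5.3) the indices $l$ do not interact, and we find:

| | term of $w$ | term of $V$ | term of $\operatorname{Im}B(\xi,w)$ |
|---|---|---|---|
| $\operatorname{Im}c_l>0$ | $-c_lt_lE_l$ | $t_l(c_lE_l+\tau E_l)$ | $\frac12\alpha_l(\xi)\operatorname{Im}(c_l)\,t_l^2$ |
| $c_l=\pm1$ | $-(c_l+2i)t_lE_l$ | $(1+ic_l)t_l(c_lE_l+\tau E_l)$ | $2\alpha_l(\xi)\,t_l^2$ |

Thus $B(\xi,\operatorname{Im}w(t,0))$ has a non-degenerate minimum at $t=0$. Also, the linear part of $\operatorname{Im}w(t,0)$ is an isomorphism onto $\mathfrak n^-$.

For small $b\in\mathfrak s$, define $\Gamma_\varepsilon(b,t)\in\mathfrak s^{\mathbb C}$ by
$$\exp\Gamma_\varepsilon(b,t)=\exp b\,\exp w(t,\varepsilon).$$
By $G$-invariance of $\Xi$, the map $\Gamma_\varepsilon$ takes values in $\mathcal Y$ for $\varepsilon>0$. Since $\xi\perp[\mathfrak s,\mathfrak s]$, we have $B(\xi,\operatorname{Im}\Gamma_\varepsilon)=B(\xi,\operatorname{Im}w)$. Hence, for $\delta$ small, $\rho\circ\Gamma_0$ has a non-degenerate maximum at the origin, with value $0$. Moreover, the composition of $\Gamma_0$ with $\mathfrak s^{\mathbb C}\to\mathfrak s^{\mathbb C}/i\mathfrak s^+$ has invertible differential there.

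Restrict to a small closed ball in $\mathfrak s\times\mathbb R^{q_0}$, and then take $\varepsilon>0$ small. The map $\Gamma_\varepsilon$ sends the boundary sphere into $\{\rho<0\}$. It meets $i\mathfrak s^+$ only at $\Gamma_\varepsilon(0)=-i\varepsilon x_0\in\Sigma_\varepsilon$, and does so transversally. Lemma 5.1 completes the proof. $\square$

**Corollary 5.4.**

(i) *The least $q$ for which $\Xi$ is $q$-complete is $q_0$. The same holds for $D$ under (R).*

(ii) *The domain $\Xi$ is Stein if and only if $[\mathfrak q\cap\mathfrak k,\mathfrak q\cap\mathfrak p]=0$.*

(iii) *If $G/H$ is non-compact of rank one, then $D=\Xi$, and the least $q$ is $\sigma^-$.*

**Proof.** Statement (i) combines Theorems 4.2 and 5.3. For (ii), note that $q_0=0$ means $[\mathfrak q\cap\mathfrak k,\mathfrak a]=0$, and that $\mathfrak q\cap\mathfrak p=\operatorname{Ad}(K\cap H)\mathfrak a$. In (iii), the spectrum of each $\operatorname{ad}X$ is real or purely imaginary, and $\mathfrak m=0$. $\square$

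## 6. The case of a non-injective polar map.

Without (R), the conclusion of Theorem 4.2 for $D$ can fail, even with $\sigma^-$ in place of $q_0$.

**Example 6.1.** *For $G/H=SL_4(\mathbb R)$, viewed as a symmetric space, $\sigma^-=6$ and $D$ is not an increasing union of $6$-complete open sets.*

Here $\mathbf X=SL_4(\mathbb C)$. The domain $D$ consists of the products $g\exp iY'$, where $g\in SL_4(\mathbb R)$, $Y'\in\mathfrak{sl}_4(\mathbb R)$, and no two eigenvalues of $Y'$ differ by a real number $\ge\pi$.

Identify $\mathbb R^4$ with $\mathbb C^2$, and let $\iota\in\mathfrak{sl}_4(\mathbb R)$ be its complex structure. For $b,Y\in\mathfrak{sl}_4(\mathbb R)$ with $b+iY$ in a small ball $U$ about $i\iota$, put
$$j_\varepsilon(b+iY)=i\exp(\varepsilon b)\exp(i\varepsilon Y)\in SL_4(\mathbb C).$$
As $\varepsilon\to0$, the complex structure pulled back by $j_\varepsilon$ converges smoothly on $\overline U$ to the standard one. So for small $\varepsilon$ the ball $U$ is Stein in this structure, and a given strictly plurisubharmonic function on $\overline U$ remains so.

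We claim that $z=j_\varepsilon(b+iY)$ lies in $D$ exactly when the two eigenvalues $\lambda_1,\lambda_2$ of $Y$ in the upper half-plane are distinct.

Suppose they are distinct. Let $P$ be the real involution equal to $1$ on the eigenspaces of $\lambda_1,\bar\lambda_1$ and to $-1$ on those of $\lambda_2,\bar\lambda_2$. Put $Y'=\varepsilon Y\pm\frac\pi2P$. Then $z=\pm\exp(\varepsilon b)P\exp iY'$. For a suitable sign, $\varepsilon(\lambda_1-\lambda_2)\pm\pi$ is non-real or has modulus less than $\pi$. So $z\in D$.

Suppose instead that $\lambda_1=\lambda_2$, so that $\lambda_1\in i\mathbb R$, and that $z=g\exp iY'$ as above. Then $\exp2iY'=\bar z^{-1}z=-\exp2i\varepsilon Y$. The eigenvalues of $Y'$ in the upper half-plane lie in $\varepsilon\lambda_1+\frac\pi2+\pi\mathbb Z$, so they are equal. This gives $\operatorname{tr}Y'\in2\pi+4\pi\mathbb Z$, a contradiction.

Near $\iota$ we use the coordinates
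$$Y=\operatorname{Ad}(\exp Z)\big((1+s)\iota+W\big),\qquad Z\text{ antilinear},\ s\in\mathbb R,\ W\in\mathfrak{sl}_2(\mathbb C).$$
By the claim, $\mathcal Y=j_\varepsilon^{-1}(D)=\{\det W\ne0\}$. Let $\xi_0=(1+i)\operatorname{diag}(1,-1)\in\mathfrak{sl}_2(\mathbb C)$, and consider the strictly plurisubharmonic function
$$\rho=\operatorname{tr}_{\mathbb R}(\xi_0Y)+\delta\big(2|Y-\iota|^2-|b|^2\big).$$

On $\{W=0\}$, the first term has quadratic part $\frac12\operatorname{tr}_{\mathbb R}([\xi_0,Z][Z,\iota])$. This form is non-degenerate, because $\operatorname{ad}\xi_0$ and $\operatorname{ad}\iota$ are invertible on antilinear maps. Its signature is $(4,4)$, because $\xi_0$ is $SL_2(\mathbb C)$-conjugate to $-\xi_0$. Split $Z=Z_++Z_-$ accordingly. For small $\delta$, the Hessian of $\rho|_{W=0}$ is positive on the variables $(s,Z_+)$ and negative on $(b,Z_-)$.

Put
$$\Sigma=\Big\{b=0,\ Z_-=0,\ W=\begin{pmatrix}a&\zeta\\-\bar\zeta&-a\end{pmatrix},\ a>|\zeta|\Big\}.$$
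It is closed in $\mathcal Y$ and has codimension $22$. On it, $\rho=\rho|_{W=0}+4a+o(a)$ as we approach $i\iota$. So $\rho\ge0$ on $\Sigma$ if $U$ is small.

Let $\mathbb S$ be the compact $3$-manifold of the matrices $e^{it}W$, with $W$ Hermitian, traceless and of determinant $-1$. For $0<r'\ll r\ll1$, consider the $22$-dimensional manifold
$$\{|(b,Z_-)|\le r,\ s=0,\ Z_+=0,\ W\in r'\mathbb S\}\subset\mathcal Y.$$
Its boundary lies in $\{\rho<0\}$. It meets $\Sigma$ only at $b=0$, $Z=0$, $W=r'\operatorname{diag}(1,-1)$, and the intersection is transversal. Lemma 5.1, with $d=15$ and $m=7$, proves the assertion.
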